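# The radius of convergence of the Kuranishi series of a Calabi–Yau manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Rao and Yang proved that the Kuranishi series of a Calabi–Yau manifold converges on the unit disc when its first coefficient has $C^1$ norm $1/(4C_1)$. Here $C_1$ is an unspecified elliptic constant of the manifold. We replace the $C^1$ norm by the $C^0$ norm, and $C_1$ by a constant depending only on the dimension, a noncollapsing bound and $\int|\mathrm{Rm}|^n$. The resulting radius is optimal up to this constant. Without any geometric hypothesis, we prove convergence on a Weil–Petersson ball whose radius is an explicit geometric quantity times a dimensional constant, and we show that this bound is sharp. We also determine the optimal radius in every direction, up to a dimensional factor, from an explicit finite number of coefficients.

## 1. Introduction

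### 1.1. Setting

A *Calabi–Yau $n$-fold* $X$ is a compact connected Ricci-flat Kähler manifold of complex dimension $n\ge2$ with a parallel $(n,0)$-form $\Omega$ of length one. We do not assume that $X$ is projective. Put $N=2n$.

For $\varphi\in A^{0,1}(X,T^{1,0})$, let $|\varphi|$ be the pointwise Hilbert–Schmidt norm, and set
$$\|\varphi\|_\infty=\sup_X|\varphi|,\qquad \|\varphi\|_2^2=\frac1{\operatorname{Vol}X}\int_X|\varphi|^2 .$$
We use the same notation for forms. Let $\|\varphi\|_{op}$ be the supremum of the pointwise operator norm, so that $\|\varphi\|_{op}\le\|\varphi\|_\infty\le\sqrt n\,\|\varphi\|_{op}$. On the space $\mathbb H$ of harmonic Beltrami differentials, $\|\cdot\|_2$ is the Weil–Petersson norm.

The map $\varphi\mapsto i_\varphi\Omega$ is a parallel isometry onto the $(n-1,1)$-forms, and we use it to identify the two spaces. Let $G$ be the Green operator of the $\bar\partial$-Laplacian, and put
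$$T=\bar\partial^*G\partial,\qquad Q(\varphi,\psi)=\tfrac12\, i_\varphi i_\psi\Omega .$$
The *Kuranishi series* of a nonzero $\varphi\in\mathbb H$ is
$$\Phi(t)=\sum_{k\ge1}\varphi_kt^k,\qquad \varphi_1=\varphi,\qquad \varphi_k=-T\sum_{i+j=k}Q(\varphi_i,\varphi_j).\tag{1.1}$$
By Tian [Ti] and Todorov [To] (see also [LRY, §4]), as formal series,
$$\bar\partial\Phi=\tfrac12[\Phi,\Phi]=-\partial Q(\Phi,\Phi),\qquad \bar\partial^*\Phi=0,\qquad \varphi_k\text{ is }\partial\text{-exact for }k\ge2.\tag{1.2}$$

**Definition.** Let $\rho(\varphi)$ be the supremum of all $R$ such that, for $|t|<R$, the series (1.1) converges in $C^\infty$ and $\|\Phi(t)\|_{op}<1$.

For $|t|<\rho(\varphi)$, the sum $\Phi(t)$ defines a complex structure with holomorphic volume form $e^{i_{\Phi(t)}}\Omega$ [LRY, Proposition 5.1]. For polarized deformations, and so always when $h^{0,2}=0$, the number $\rho(\varphi)$ is exactly the largest radius on which the series converges to a family of complex structures (§7). The series alone may converge further, as it does on a flat torus. Cauchy's inequalities give
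$$\rho(\varphi)\le\|\varphi_k\|_{op}^{-1/k}\qquad(k\ge1).\tag{1.3}$$

### 1.2. Previous results

Kodaira–Spencer–Kuranishi theory gives $\rho(\varphi)>0$. The best quantitative result I know is that of Liu–Rao–Yang [LRY, Theorems 1.4 and 4.4]. The series converges for $|t|<1$ if $\|\varphi\|_{C^1}=1/(4C_1)$, where $C_1$ is a constant such that
$$\|\tfrac12\bar\partial^*G[\eta_1,\eta_2]\|_{C^1}\le C_1\|\eta_1\|_{C^1}\|\eta_2\|_{C^1}.$$
(This is a Schauder estimate, so the norm should be read as a Hölder norm.) With several parameters they require basis vectors of norm $1/(8C_1\dim\mathbb H)$. They do not estimate $C_1$ in terms of the geometry.

Liu–Zhu [LZ] and Liu–Shen [LS1, LS2] later gave closed formulas for extending holomorphic forms and Hodge classes along a *given* integrable Beltrami differential of supremum norm less than one. These formulas do not say how far (1.1) converges or stays in that range.

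### 1.3. New results

**Theorem A.** *For every $n\ge2$ and $\Lambda\ge1$ there is $c(n,\Lambda)>0$ with the following property. If a Calabi–Yau $n$-fold satisfies*
$$(\operatorname{diam}X)^{2n}\le\Lambda\operatorname{Vol}X,\qquad \int_X|\mathrm{Rm}|^n\le\Lambda,\tag{1.4}$$
*then every nonzero $\varphi\in\mathbb H$ satisfies*
$$\frac{c(n,\Lambda)}{\|\varphi\|_{op}}\le\rho(\varphi)\le\frac1{\|\varphi\|_{op}} .$$

Thus all conclusions of [LRY, Theorems 1.4 and 1.5] hold as soon as $\|\varphi\|_{op}\le c(n,\Lambda)$. Every $X$ satisfies (1.4) for some $\Lambda$. The constant stays uniform when the curvature blows up and orbifold singularities form. For a K3 surface the curvature integral is topological, so the constant depends only on a bound for $(\operatorname{diam}X)^4/\operatorname{Vol}X$. Along Kummer degenerations the gain over the radius in [LRY] is unbounded (§7).

The next theorem has no hypothesis on $X$. Define
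$$r(x)=\sup\{r\le\operatorname{diam}X:\ |\mathrm{Rm}|\le r^{-2}\text{ on }B(x,r)\},\qquad v=v(X)=\inf_{x\in X}\frac{\operatorname{Vol}B(x,r(x))}{\operatorname{Vol}X}.$$
The Bishop–Gromov inequality gives
$$\max\{1,(\operatorname{diam}X)^2\|\mathrm{Rm}\|_\infty\}^{-n}\le v\le1.\tag{1.5}$$

**Theorem B.** *There is $c_n>0$, depending only on $n$, such that the following hold for every Calabi–Yau $n$-fold and every nonzero $\varphi\in\mathbb H$.*

*(a) $\rho(\varphi)\ge c_n\sqrt v\,/\,\|\varphi\|_2$.*

*(b) For $m\ge1$ put $M_m=\max_{k\le m}\|\varphi_k\|_\infty^{1/k}$. Then $\rho(\varphi)\ge c_nv^{1/(2m+2)}/M_m$. In particular, if $m\ge\log(1/v)$, then*
$$\frac{c_n}{2M_m}\le\rho(\varphi)\le\frac{\sqrt n}{M_m}.$$

No spectral gap, injectivity radius or Hodge number enters these bounds. By (b), no lower bound for $\rho(\varphi)$ can exceed ours by more than a dimensional factor, on any Calabi–Yau manifold and in any direction.

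Part (a) is also sharp. Put $\rho_{WP}(X)=\inf_{\varphi\ne0}\rho(\varphi)\|\varphi\|_2$. For a Ricci-flat K3 surface, let $\delta^+$ be the self-dual part of a class $\delta$, and put
$$a(X)=\min\{\sqrt{\delta^+\!\cdot\delta^+}:\ \delta\in H^2(X,\mathbb Z),\ \delta\cdot\delta=-2\}.$$
This number depends only on the periods of the metric.

**Theorem C.** *A Ricci-flat Kähler K3 surface of volume $1$ and diameter at most $D$ satisfies*
$$c_2\sqrt{v(X)}\le\rho_{WP}(X)\le a(X)\le C(D)\sqrt{v(X)} .$$
*For every $n\ge2$ there is a sequence of Calabi–Yau $n$-folds along which $v\to0$ and $\rho_{WP}\le C\sqrt v$.*

The constant $c_n$ comes from Euclidean elliptic estimates. The constants $c(n,\Lambda)$ and $C(D)$ come from compactness arguments and are not explicit. I do not decide whether the dependence on $\Lambda$ in Theorem A is necessary.

**Methods and credit.** We first show that the series keeps converging until its supremum norm reaches a dimensional constant. This reduces the theorems to a priori $C^0$ estimates. The use of $T$ as an $L^2$ contraction comes from [LRY, LZ]. For Theorem A we realize $\Phi$ as a component of a closed form cohomologous to $t\varphi$, and follow that form through a bubble tree. The neck analysis uses the three-annulus method going back to Simon [Si]. Curvature decay on necks is due to Bando [B]. Related uniform estimates on bubble trees, with constant tensors on the necks treated separately, appear in Ozuch [O].

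## 2. The equations and a local estimate

Through §4, $C$ denotes a constant depending only on $n$. The symbol $*$ between tensors denotes a parallel bilinear operation of norm at most $C$.

The quasi-isometry [LRY, Theorem 1.1(3)] states that $\|Tu\|_2\le\|u\|_2$. The map $Q$ is symmetric. In a unitary frame, each coefficient of $i_\varphi i_\psi\Omega$ is a sum of four terms $\pm\varphi^a_{\bar c}\psi^b_{\bar e}$, and no such product occurs twice. Hence $|Q(\varphi,\psi)|\le|\varphi||\psi|$, and
$$\|TQ(\varphi,\psi)\|_2\le\|\varphi\|_\infty\|\psi\|_2.\tag{2.1}$$

Call a smooth $(n-1,1)$-form $\Phi$ a *solution with harmonic part* $\psi\in\mathbb H$ if
$$\Phi=\psi-TQ(\Phi,\Phi),\tag{2.2}$$
$$(\bar\partial+\bar\partial^*)\Phi=-\partial Q(\Phi,\Phi).\tag{2.3}$$
By (1.1) and (1.2), on any disc of $C^\infty$ convergence $\Phi(t)$ is a solution with harmonic part $t\varphi$.

To a solution we attach the $n$-form
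$$W=\psi+dd^*G\,Q(\Phi,\Phi).$$
The form $Q=Q(\Phi,\Phi)$ has type $(n-2,2)$. So the $(n-1,1)$ part of $dd^*GQ$ is $\partial\bar\partial^*GQ=-TQ$. Since $\Delta_d$ is twice the $\bar\partial$-Laplacian, $d^*W=2d^*Q$. Writing $\mathcal D=d+d^*$, we obtain
$$W^{n-1,1}=\Phi,\qquad W-\psi\text{ is }d\text{-exact},\qquad \mathcal DW=2d^*Q(\Phi,\Phi)=\Phi*\nabla W.\tag{2.4}$$

**Lemma 1.** *There is $\kappa=\kappa(n)\in(0,\frac18]$ with the following property. Let $\Phi$ be a solution with $\|\Phi\|_\infty\le2\kappa$, and suppose $|\mathrm{Rm}|\le r^{-2}$ on $B=B(x,r)$. Then for $u=\Phi$ and for $u=W$,*
$$r^q|\nabla^qu|(x)\le C(n,q)\Big(\frac1{\operatorname{Vol}B}\int_B|u|^2\Big)^{1/2}\qquad(q\ge0).$$

*Proof.* Scale so that $r=1$. Let $\tilde B_s\subset T_xX$ be the ball of radius $s$. The exponential map is a local diffeomorphism on $\tilde B_1$, and we pull everything back by it. Since the metric is Ricci-flat, all derivatives of the curvature have dimensional bounds on $B(x,3/4)$ [Sh]. So in normal coordinates and a radially parallel frame, the operators $\bar\partial+\bar\partial^*$ and $\mathcal D$ are uniformly elliptic on $\tilde B_{1/2}$. Their coefficients have dimensional bounds in every $C^q$.

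By (2.3) or (2.4), we have $Pu=\Phi*\nabla u$, where $P$ is one of these two operators. For a cutoff function $\chi$ supported in $\tilde B_{1/8}$, the Calderón–Zygmund inequality gives
$$\|\chi u\|_{W^{1,p}}\le C(n,p)\Big(\kappa\|\nabla(\chi u)\|_{L^p}+\big\|(|\chi|+|d\chi|)u\big\|_{L^p}\Big).$$
We use the finitely many exponents $p=2N/j$, for $j=N,N-1,\dots,1$. Choose $\kappa$ so small that the first term on the right can be absorbed for all of them, and so that $P-\Phi*\nabla$ is uniformly elliptic. Iterating with Sobolev's inequality on shrinking balls gives
$$\|u\|_{C^{0,1/2}(\tilde B_{1/16})}\le C\|u\|_{W^{1,2N}(\tilde B_{1/16})}\le C\|u\|_{L^2(\tilde B_{1/8})}.$$
For $u=\Phi$, this bounds the coefficients of $P-\Phi*\nabla$ in $C^{0,1/2}$. Schauder estimates, applied inductively to $\Phi$ and then to $W$, give
$$|\nabla^qu|(0)\le C(n,q)\|u\|_{L^2(\tilde B_{1/8})}.$$

It remains to bound the multiplicity of $\exp_x$, as in [CGT]. Suppose $y$ has $m$ preimages in $\tilde B_{1/8}$. Any $z\in B(x,1/8)$ is joined to $y$ by a path of length less than $1/4$. The $m$ lifts of this path stay in $\tilde B_{3/8}$ and end at distinct preimages of $z$. Thus
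$$m\operatorname{Vol}B(x,1/8)\le\operatorname{Vol}\tilde B_{3/8}\le C.$$
Bishop–Gromov now gives $m\le C/\operatorname{Vol}B$. Therefore $\|u\|^2_{L^2(\tilde B_{1/8})}\le C(\operatorname{Vol}B)^{-1}\int_B|u|^2$. ∎

## 3. A continuation principle

**Proposition 2.** *Let $0\le R<\infty$. Suppose that for $|t|<R$ the series (1.1) converges in $C^\infty$ and $\|\Phi(t)\|_\infty\le\kappa$. Then it converges in $C^\infty$ on a strictly larger disc.*

*Proof.* For given $\psi$, at most one continuous $\Phi$ with $\|\Phi\|_\infty\le2\kappa$ satisfies (2.2). Indeed, if $\Phi'$ is another, then (2.1) gives
$$\|\Phi-\Phi'\|_2=\|TQ(\Phi+\Phi',\Phi-\Phi')\|_2\le\tfrac12\|\Phi-\Phi'\|_2 .$$

Fix $t_0$ with $|t_0|=R$. By Lemma 1, the forms $\Phi(t)$ with $|t|<R$ are bounded in every $C^q$. A subsequential limit as $t\to t_0$ is a solution $\Phi_0$ with harmonic part $t_0\varphi$ and $\|\Phi_0\|_\infty\le\kappa$. If $R=0$, take $\Phi_0=0$.

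Let $\mathcal E$ be the Sobolev space $W^{n+3,2}$ of $(n-1,1)$-forms. It embeds in $C^2$, and
$$F(t,\Psi)=\Psi-t\varphi+TQ(\Psi,\Psi)$$
is a continuous polynomial map $\mathbb C\times\mathcal E\to\mathcal E$. Its derivative in $\Psi$ at $\Phi_0$ is $I+2TQ(\Phi_0,\cdot)$. The second term is a pseudodifferential operator of order zero. Its $L^2$ operator norm and the norm of its principal symbol are both at most $2\kappa<1$. The derivative is therefore elliptic and invertible on $L^2$, and hence invertible on $\mathcal E$.

The holomorphic implicit function theorem gives a holomorphic $\mathcal E$-valued function $\Psi(t)$ near $t_0$, with $F(t,\Psi(t))=0$ and $\|\Psi(t)\|_\infty<2\kappa$. By uniqueness, these local functions agree with each other and with $\Phi(t)$. They define a holomorphic function $\Psi$ on a disc of radius $R'>R$.

The equation $F=0$ and $\Psi(0)=0$ show that the Taylor coefficients of $\Psi$ are the $\varphi_k$. By (1.2), $\Psi(t)$ satisfies (2.3) on the whole disc. This system is elliptic at $\Psi(t)\in C^2$, so $\Psi(t)$ is smooth. Lemma 1 bounds it in every $C^q$, uniformly in $t$. Cauchy's formula now gives $\|\varphi_k\|_{C^q}\le C(X,q)(R')^{-k}$. ∎

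**Corollary 3.** *For $0<\varepsilon\le\kappa$ there is $t_\varepsilon\in\mathbb C$ such that (1.1) converges in $C^\infty$ near the closed disc $|t|\le|t_\varepsilon|$, and*
$$\max_{|t|\le|t_\varepsilon|}\|\Phi(t)\|_\infty=\|\Phi(t_\varepsilon)\|_\infty=\varepsilon .$$
*In particular, $\rho(\varphi)\ge|t_\varepsilon|$.*

*Proof.* Take the largest open disc centred at $0$ on which the series converges in $C^\infty$ with $\|\Phi(t)\|_\infty<\varepsilon$. Its radius is positive by Proposition 2 with $R=0$. It is at most $\varepsilon/\|\varphi\|_\infty$ by Cauchy's inequality. By Proposition 2 the series converges beyond this disc. By maximality, the value $\varepsilon$ is attained on its boundary. ∎

## 4. Proof of Theorem B

Put $t=t_\kappa$ and $\Phi=\Phi(t)$. Choose $x$ with $|\Phi|(x)=\kappa$, and let $B=B(x,r(x))$. Lemma 1 gives
$$\kappa\le C\Big(\frac1{\operatorname{Vol}B}\int_B|\Phi|^2\Big)^{1/2}.\tag{4.1}$$

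**(a)** By (2.1) and (2.2), $\|\Phi\|_2\le|t|\|\varphi\|_2+\kappa\|\Phi\|_2$. Hence $\|\Phi\|_2\le2|t|\|\varphi\|_2$. Then (4.1) gives $\kappa\le2Cv^{-1/2}|t|\|\varphi\|_2$, which proves (a).

**(b)** Put $s=|t|M_m$ and $\sigma=2s\,v^{-1/(2m+2)}\ge2s$. We must bound $\sigma$ below by a dimensional constant, so we may assume $s\le1/16$.

The Taylor polynomial $P=\sum_{k\le m}\varphi_kt^k$ satisfies $\|P\|_\infty\le2s\le1/8$. By (1.1),
$$P=t\varphi-T\big(Q(P,P)-E\big),\qquad E=\sum_{i,j\le m,\ i+j>m}Q(\varphi_i,\varphi_j)t^{i+j}.$$
Since $k-1\le2^{k-2}$ for $k\ge2$,
$$\|E\|_\infty\le\sum_{k>m}(k-1)s^k\le\tfrac12(2s)^{m+1}.$$
Subtracting the equation for $P$ from (2.2) gives $\Phi-P=-T\big(Q(\Phi+P,\Phi-P)+E\big)$. As $\|\Phi+P\|_\infty\le1/4$, it follows that $\|\Phi-P\|_2\le(2s)^{m+1}$. Now (4.1) gives
$$\kappa\le C\big(\|P\|_\infty+v^{-1/2}\|\Phi-P\|_2\big)\le C(\sigma+\sigma^{m+1}).$$
Thus $\sigma\ge\min\{1,\kappa/2C\}$, as required.

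If $m\ge\log(1/v)$, then $v^{1/(2m+2)}\ge e^{-1/2}>1/2$. The upper bound follows from (1.3). ∎

## 5. Proof of Theorem A

In this section constants may depend on $n$ and $\Lambda$. The theorem is scale invariant, so we normalize $\operatorname{diam}X=1$. By (1.4) and Bishop–Gromov,
$$\operatorname{Vol}B(x,s)\ge s^N/\Lambda\qquad(0<s\le1).$$
We use two standard results for this class of Ricci-flat manifolds [A1, BKN, B, AC].

**(F1) Epsilon regularity.** For each $\eta>0$ there is $\delta>0$ such that, if $s\le1$ and $\int_{B(y,s)}|\mathrm{Rm}|^n\le\delta$, then $s^2|\mathrm{Rm}|(y)\le\eta$.

**(F2) Compactness.** Let $(X_\nu,g_\nu)$ be in this class, with $x_\nu\in X_\nu$ and $0<s_\nu\le1$. A subsequence of $(X_\nu,s_\nu^{-2}g_\nu,x_\nu)$ converges to a complete pointed Ricci-flat orbifold $Y$ with finitely many singular points. The convergence is smooth outside a finite set $S$ containing the singular points. A point near which the rescaled curvatures stay bounded is not in $S$. If $s_\nu\to0$, then $Y$ has one end, and this end is ALE. That is, it is identified with the exterior of a ball in $\mathbb R^N/\Gamma$, where $\Gamma$ is finite and acts freely on the sphere, and
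$$\partial^q(g-g_{\rm Eucl})=O(|z|^{-\tau-q})\qquad(q\le2)$$
for some $\tau>0$.

### 5.1. Necks

Fix $x\in X$ and put $\ell=\operatorname{dist}(x,\cdot)$. Extend $\mathcal D$ to tensor-valued forms using the Levi-Civita connection.

**Lemma 4.** *There is $L=L(n,\Lambda)\ge2$ with the following property. Let $\sigma\in\{1,2\}$, let $0<s\le1/L$, and let $u$ be a smooth form with values in $(T^*X)^{\otimes\sigma}$. Suppose that on $\{s/L\le\ell\le Ls\}$,*
$$\ell^2|\mathrm{Rm}|\le L^{-1},\qquad |u|\le\ell^{-\sigma},\qquad |\mathcal Du|\le L^{-1}\big(|\nabla u|+\ell^{-\sigma-1}\big).$$
*Then $|u|\le\frac14s^{-\sigma}$ on $\{\ell=s\}$.*

*Proof.* Otherwise take counterexamples with $L\to\infty$. Rescale the metrics and the forms so that $s=1$. By (F2), a subsequence converges to a complete flat orbifold with Euclidean volume growth, smoothly away from the base point. This limit is $\mathbb R^N/\Gamma$ with $\Gamma$ finite, and we may take the base point to be the origin.

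As in Lemma 1, the term $L^{-1}|\nabla u|$ can be absorbed in the Calderón–Zygmund inequality. So the forms $u$ are locally bounded in $W^{1,2N}$ away from the origin. A subsequence converges locally uniformly. Its limit lifts to a nonzero form $u_\infty$ on $\mathbb R^N\setminus\{0\}$ with
$$\mathcal Du_\infty=0,\qquad |u_\infty|\le|z|^{-\sigma}.$$

Cutting off a test form at radius $\eta$ produces an error $O(\eta^{N-1-\sigma})$. This tends to zero because $\sigma\le2<N-1$. Hence $\mathcal Du_\infty=0$ on all of $\mathbb R^N$. The components of $u_\infty$ are then harmonic and tend to zero at infinity. So $u_\infty=0$, a contradiction. ∎

**Lemma 5.** *There are $\varepsilon_0,\mu,C>0$ with the following property. Let $0<a<b\le1$, and suppose $\ell^2|\mathrm{Rm}|\le L^{-1}$ on $\{a\le\ell\le b\}$. Let $\Phi\neq0$ be a solution with $\|\Phi\|_\infty\le\varepsilon_0$, and put $w=W/\|W\|_\infty$. Then*
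$$\ell\,|\nabla w|\le C\big((a/\ell)^\mu+(\ell/b)^\mu\big)\qquad\text{on }\{2a\le\ell\le b/2\}.\tag{5.1}$$

*Proof.* Take $\varepsilon_0\le\kappa$. For $k\ge0$ put
$$A_k=\{2L^ka\le\ell\le L^{-k}b/2\},\qquad e_k=\sup_{A_k}\ell^2|\mathrm{Rm}|,\qquad f_k=\sup_{A_k}\ell|\nabla w|,$$
with $\sup\emptyset=0$. Applying Lemma 1 on the balls $B(y,\ell(y)/2)$ gives $f_0\le C$, and $\ell|\nabla\Phi|\le C\varepsilon_0$ on $A_0$.

The Bianchi identity and Ricci-flatness give $\mathcal D\,\mathrm{Rm}=0$. Lemma 4, with $\sigma=2$ and $u=\mathrm{Rm}/e_k$, gives $e_{k+1}\le e_k/4$. If $e_k=0$ this is trivial.

Differentiate (2.4) and commute derivatives. Since $|w|\le1$,
$$|\mathcal D\nabla w|\le C\big(|\Phi||\nabla^2w|+|\nabla\Phi||\nabla w|+|\mathrm{Rm}|\big).$$
Put $F_k=f_k+Me_k$, where $M$ is a constant to be chosen. If $F_k\neq0$, then $u=\nabla w/F_k$ satisfies on $A_k$
$$|u|\le\ell^{-1},\qquad |\mathcal Du|\le C\varepsilon_0|\nabla u|+C(\varepsilon_0+M^{-1})\ell^{-2}.$$
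Choose $\varepsilon_0$ small and $M$ large, so that Lemma 4 applies with $\sigma=1$. It gives $f_{k+1}\le F_k/4$, which also holds if $F_k=0$. Therefore
$$F_{k+1}\le F_k/4+Me_k/4\le F_k/2,$$
and so $f_k\le C2^{-k}$.

On $A_k\setminus A_{k+1}$ we have $L^{-k}\le2L\max\{a/\ell,\ell/b\}$. This proves (5.1) with $\mu=\log2/\log L$. ∎

### 5.2. A vanishing lemma

**Lemma 6.** *Let $Y$ and $S$ be as in (F2). Let $w$ be a bounded, exact and coclosed $n$-form on $Y\setminus S$. If $Y$ is noncompact, assume that $w=O(|z|^{-\mu})$ at infinity for some $\mu>0$. Then $w=0$.*

*Proof.* In the noncompact case we first improve the decay. Suppose $w=O(|z|^{-\sigma})$ with $\sigma>0$. Interior estimates show that the first derivatives of $w$ are $O(|z|^{-\sigma-1})$. Lift the end to $\mathbb R^N$, and let $\chi$ be a cutoff function supported in it and equal to one near infinity. The Euclidean operator $\mathcal D_0$ then satisfies
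$$\mathcal D_0(\chi w)=O(|z|^{-\sigma-\tau-1}).$$

The fundamental solution of $\mathcal D_0$ is homogeneous of degree $1-N$. Its convolution with $\mathcal D_0(\chi w)$ is therefore $O(|z|^{-\sigma'})$ for every $0<\sigma'<\min\{\sigma+\tau,N-1\}$. This convolution equals $\chi w$, because their difference is harmonic and tends to zero. Since $N-1>n$, finitely many repetitions give $w=O(|z|^{-\sigma})$ for some $\sigma>n$.

Write $w=d\eta$ on $Y\setminus S$. Let $U$ be obtained from $Y$ by removing small coordinate balls around the points of $S$ and, in the noncompact case, the exterior of a large coordinate sphere. With $\star$ the Hodge star, Stokes' theorem gives
$$\int_U|w|^2=\int_{\partial U}\eta\wedge\star\bar w .$$

Each boundary component $\Sigma$ is a finite free quotient of $S^{N-1}$, so $H^{n-1}(\Sigma,\mathbb C)=0$. Since $\star\bar w$ is closed, the integral over $\Sigma$ is unchanged if $\eta$ is replaced by any other primitive of $w|_\Sigma$. If $\Sigma$ has radius $s$, Hodge theory on the round quotient gives a primitive with $L^2(\Sigma)$ norm at most $Cs\|w\|_{L^2(\Sigma)}$. The contribution of $\Sigma$ is thus $O(s^N\sup_\Sigma|w|^2)$.

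For the small spheres this tends to zero as $s\to0$. For the large sphere it is $O(s^{2n-2\sigma})$, which tends to zero as $s\to\infty$. Hence $w=0$. ∎

### 5.3. The uniform $C^0$ estimate

**Proposition 7.** *There are $\varepsilon_1\in(0,\kappa]$ and $C$, depending only on $n$ and $\Lambda$, such that every solution with harmonic part $\psi$ and $\|\Phi\|_\infty\le\varepsilon_1$ satisfies*
$$\|\Phi\|_\infty\le\|W\|_\infty\le C\|\psi\|_\infty .$$

*Proof.* The first inequality follows from (2.4). Suppose the second fails. Then there are solutions $\Phi_\nu$ on manifolds $X_\nu$ in our class with
$$\|\Phi_\nu\|_\infty\to0,\qquad \|\psi_\nu\|_\infty/\|W_\nu\|_\infty\to0.$$
Put $w_\nu=W_\nu/\|W_\nu\|_\infty$. Choose $x_\nu$ with $|w_\nu|(x_\nu)=1$, and put $r_\nu=r(x_\nu)$ and $\ell=\operatorname{dist}(x_\nu,\cdot)$. We pass to subsequences freely.

*Step 1: there are finitely many scales.* Call $s\in[r_\nu,1]$ *bad* if $\ell^2|\mathrm{Rm}|>L^{-1}$ somewhere on $\{\ell=s\}$. By (F1), the annulus $\{s/2<\ell<3s/2\}$ then carries a definite amount of $\int|\mathrm{Rm}|^n$. So a maximal set of bad radii with pairwise ratios at least $3$ has bounded cardinality. Every bad radius is within a factor $3$ of an element of this set.

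Add $1$ and $r_\nu$ to the set. We may assume that its cardinality is constant and that all ratios of its elements converge in $[0,\infty]$. Keeping one representative of each class of comparable radii, we obtain scales
$$1=s^0_\nu>s^1_\nu>\dots>s^k_\nu,\qquad s^{i+1}_\nu/s^i_\nu\to0,$$
where $k\ge0$ and $s^k_\nu$ is comparable to $r_\nu$. For some $K$ independent of $\nu$,
$$\ell^2|\mathrm{Rm}|\le L^{-1}\quad\text{on }\{Ks_\nu^{i+1}\le\ell\le s_\nu^i/K\}\qquad(0\le i<k).\tag{5.2}$$

*Step 2: the limit at each scale.* Let $Y_i$, with exceptional set $S_i$, be the limit of $(X_\nu,(s^i_\nu)^{-2}g_\nu,x_\nu)$. When rescaling the metric, multiply $w_\nu$ by $(s^i_\nu)^{-n}$, so that its pointwise norm is unchanged. By Lemma 1, these forms converge smoothly on $Y_i\setminus S_i$ to a form $w^i$ with $|w^i|\le1$.

By (2.4), $|\mathcal Dw_\nu|\le C\|\Phi_\nu\|_\infty|\nabla w_\nu|$. Hence $w^i$ is closed and coclosed. Also by (2.4), $w_\nu$ differs from an exact form by a form tending uniformly to zero. So $w^i$ has zero integral over every compact cycle in $Y_i\setminus S_i$, and it is exact by de Rham's theorem.

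At the last scale the rescaled curvatures are bounded near $x_\nu$. Hence $|w^k|=1$ at the base point of $Y_k$.

*Step 3: every $w^i$ vanishes.* Since $Y_0$ is compact, Lemma 6 gives $w^0=0$. Suppose $w^i=0$ with $i<k$. Put $a_\nu=Ks_\nu^{i+1}$ and $b_\nu=s^i_\nu/K$. By (5.2), the estimate (5.1) holds with $a=a_\nu$ and $b=b_\nu$ for large $\nu$.

Let $\gamma_\nu$ be a minimizing unit-speed geodesic of length $1/2$ starting at $x_\nu$. Fix $R\ge2$. Integrating (5.1) along $\gamma_\nu$ gives, for large $\nu$,
$$|w_\nu|\big(\gamma_\nu(Ra_\nu)\big)\le|w_\nu|\big(\gamma_\nu(b_\nu/R)\big)+CR^{-\mu}.$$
By (5.2), the points $\gamma_\nu(b_\nu/R)$ subconverge in $Y_i\setminus S_i$. So the first term on the right tends to zero. Likewise, the points $\gamma_\nu(Ra_\nu)$ subconverge in $Y_{i+1}\setminus S_{i+1}$. It follows that $|w^{i+1}|\le CR^{-\mu}$ at some point at distance $KR$ from the base point.

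Passing to the limit in (5.1) also gives $|\nabla w^{i+1}|=O(|z|^{-1-\mu})$ on the end of $Y_{i+1}$. This end is ALE with connected cross-section. Any two points at the same large distance $KR$ are therefore joined by a path of length $O(R)$ along which $|z|$ is comparable to $R$. Hence $w^{i+1}=O(|z|^{-\mu})$, and Lemma 6 gives $w^{i+1}=0$.

By induction $w^k=0$, which contradicts Step 2. ∎

*Proof of Theorem A.* Take $t=t_{\varepsilon_1}$ from Corollary 3. Proposition 7 gives
$$\varepsilon_1=\|\Phi(t)\|_\infty\le C|t|\,\|\varphi\|_\infty\le C\sqrt n\,\rho(\varphi)\|\varphi\|_{op}.$$
The upper bound is (1.3) with $k=1$. ∎

## 6. Proof of Theorem C

The first inequality is Theorem B(a).

The metric is hyperkähler, and its Kähler forms $\omega_I$ are the self-dual harmonic forms with $\int\omega_I^2=2$. For any real class $\delta$, we can choose $I$ so that $\delta^+$ is a nonnegative multiple of $[\omega_I]$. Then $\delta$ has type $(1,1)$ for $I$, and
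$$\delta\cdot[\omega_I]=\sqrt{2\,\delta^+\!\cdot\delta^+}.\tag{6.1}$$

**The second inequality.** Let $\delta$ realize $a=a(X)$. By Riemann–Roch, $\delta$ or $-\delta$ is effective for $I$. By (6.1), $\delta$ is the class of an effective divisor $Z$ of area $\sqrt2\,a>0$.

Let $\alpha$ be the anti-self-dual harmonic form representing $\delta-\delta^+$. Then
$$\|\alpha\|_2^2=2+a^2=\Big|\int_Z\alpha\Big| .$$
For the original complex structure, $\alpha$ is a real primitive $(1,1)$-form. So $\alpha=i_\varphi\Omega$ for some $\varphi\in\mathbb H$. At each point there is a unitary coframe in which
$$\alpha=\sqrt{-1}\,\lambda\,(e^1\wedge\bar e^1-e^2\wedge\bar e^2).$$
The comass of $\alpha$ and the operator norm of $\varphi$ at this point both equal $|\lambda|$. Hence $2+a^2\le\sqrt2\,a\|\varphi\|_{op}$. By (1.3),
$$\rho(\varphi)\|\varphi\|_2\le\frac{\|\varphi\|_2}{\|\varphi\|_{op}}\le\frac{\sqrt2\,a}{\sqrt{2+a^2}}\le a.\tag{6.2}$$

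**The third inequality.** Put $K=\|\mathrm{Rm}\|_\infty$. By Chern–Gauss–Bonnet, $\int|\mathrm{Rm}|^2$ is a fixed positive number, so $K$ is bounded below. Then (1.5) gives $\sqrt v\ge c(D)/K$. It suffices to prove that $aK\le C(D)$.

Suppose $a_\nu K_\nu\to\infty$ along a sequence. Multiply the metrics by $K_\nu$ and centre them at points of maximal curvature. A subsequence converges smoothly, together with the hyperkähler structures, to a nonflat limit $Y$. If $K_\nu$ is bounded, then $Y$ is a K3 surface. Otherwise $Y$ is a hyperkähler ALE manifold by (F2). By Kronheimer [K], it is then diffeomorphic, as an oriented manifold, to the minimal resolution of $\mathbb C^2/\Gamma$ for a nontrivial finite $\Gamma\subset SU(2)$.

In either case $Y$ contains a closed oriented surface of self-intersection $-2$. Transplanted to $X_\nu$, it has area $O(1/K_\nu)$ in the original metric. Wirtinger's inequality and (6.1) give $a_\nu=O(1/K_\nu)$, a contradiction.

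**Sharpness in all dimensions.** A Kummer surface carries unit-volume Ricci-flat metrics of bounded diameter in which the areas of the exceptional curves tend to zero [D]. Along this family $a\to0$, which settles the case $n=2$.

For $n>2$, take $X\times E$, where $E$ is a flat complex torus of dimension $n-2$ and diameter less than $\frac12\inf_X r$. Then $r(x,e)\ge r(x)$, and $B((x,e),r(x))$ contains $B(x,r(x)/2)\times E$. Bishop–Gromov gives $v(X\times E)\ge v(X)/16$. Pulling back the differential in (6.2) and using (1.3), we get
$$c_n\sqrt{v(X\times E)}\le\rho_{WP}(X\times E)\le a(X)\le4C(D)\sqrt{v(X\times E)} .$$
Since $a(X)\to0$, this proves the last assertion. ∎

## 7. Complements

**Several parameters.** Let $\mathcal B\subset\mathbb H$ be either of the balls
$$\{\|\varphi\|_{op}<c(n,\Lambda)\}\qquad\text{or}\qquad\{\|\varphi\|_2<c_n\sqrt v\}.$$
The proofs show that $\|\Phi(t)\|_\infty\le\kappa$ for $\varphi\in\mathcal B$ and $|t|\le1$. Lemma 1 and Cauchy's inequality give $\|\varphi_k\|_{C^q}\le C(X,q)$ on $\mathcal B$. Each $\varphi_k$ is a homogeneous polynomial of degree $k$ in $\varphi$. So $\sum_k\varphi_k$ converges in $C^\infty$, locally uniformly on $\mathcal B$. The Kuranishi family is therefore defined over all of $\mathcal B$, with no loss of a factor $\dim\mathbb H$.

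**Polarized directions.** Let $\omega$ be the Kähler form and suppose $i_\varphi\omega=0$. This is automatic if $h^{0,2}=0$, because $i_\varphi\omega$ is a harmonic $(0,2)$-form. Then $i_{\varphi_k}\omega=0$ for all $k$. This is known (compare [SY]), and the proof is a short induction. If it holds below order $k$, then $\omega\wedge Q(\varphi_i,\varphi_j)=0$ for $i+j=k$. By the Kähler identities, $T$ commutes with multiplication by $\omega$. Hence $(i_{\varphi_k}\omega)\wedge\Omega=-\omega\wedge i_{\varphi_k}\Omega=0$.

It follows that $\Phi(t)$ is symmetric in unitary frames, so the eigenvalues of $\Phi\bar\Phi$ are the squares of its singular values. If the series converges beyond $\rho(\varphi)$, then $\|\Phi(t)\|_{op}=1$ for some $t$ with $|t|=\rho(\varphi)$. For that $t$, the determinant $\det(I-\Phi\bar\Phi)$ vanishes somewhere, and $\Phi(t)$ does not define a complex structure. This justifies the description of $\rho$ in §1.1.

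**Comparison with [LRY].** Take the unit-volume Kummer family and the differential $\varphi$ of §6. By (6.2), $\|\varphi\|_2\le a\|\varphi\|_\infty$. Noncollapsing then forces $\|\nabla\varphi\|_\infty\ge c\,a^{-1/2}\|\varphi\|_\infty$ for small $a$.

The constant $C_1$ stays bounded below along the family. To see this, fix $\eta_1$ supported in a region where the metrics converge smoothly, and test the order-zero operator $\bar\partial^*G[\eta_1,\cdot\,]$ on rapidly oscillating forms. So the radius $1/(4C_1\|\varphi\|_{C^1})$ of [LRY] is $O(\sqrt a/\|\varphi\|_\infty)$ as $a\to0$. Theorem A gives a radius at least $c/\|\varphi\|_\infty$ with $c$ fixed.
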